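\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}

\begin{document}

\begin{center}
{\bf\large ON GLOBAL SOLVABILITY AND ISO-BISPECTRAL SETS FOR STURM--LIOUVILLE-TYPE OPERATORS WITH SMALL DELAY}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract.} The problem of recovering the potential in the expression $-y''(x)+q(x)y(x-a)$ from the two spectra given by the conditions $y(0)=y^{(j)}(\pi)=0,$ $j=0,1,$ is completely solved for $a\ge2\pi/5.$ For smaller delays, Djuri\'c and Buterin found special families of iso-bispectral potentials. Two questions remained: which pairs of sequences occur as the spectra, and what the iso-bispectral sets look like when the delay is arbitrarily small. We answer both for generic data and every $a\in(0,\pi/6),$ for complex as well as for real potentials. First, the standard necessary conditions on the spectra are sufficient for solvability outside a closed nowhere dense set of data, with no restriction on their size. Second, a generic iso-bispectral set is countably infinite, and the restrictions of its elements to $(3a/2,\pi-3a)$ are {\it dense} in $L_2(3a/2,\pi-3a).$ Thus, generically, two spectra give no information on the potential on an interval that exhausts $(0,\pi)$ as $a\to0.$

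\bigskip
{\large\bf 1. Introduction}
\medskip

The inverse theory of the classical Sturm--Liouville equation rests on two facts. By Borg's theorem \cite{B}, two spectra with a common boundary condition determine the potential. Moreover, one knows which sequences occur as such spectra: for real potentials, it is necessary and sufficient that they interlace and have the proper asymptotics (see \cite{M,FY01}). Much work has been devoted to finding counterparts of these facts for operators with constant delay, see \cite{Pik,FY12,BY19,BoY,PVV,BMS,DB1,DB2,DB3} and references therein.

Let $a\in(0,\pi),$ and let $q\in L_2(a,\pi)$ be extended by zero to $(0,a).$ For $j=0,1,$ we write $\{\lambda_{n,j}\}_{n\ge1}$ for the eigenvalues, counted with multiplicities, of the problem ${\cal L}_j(a,q)$:
\begin{equation}\label{eq}
-y''(x)+q(x)y(x-a)=\lambda y(x),\quad 0<x<\pi,\qquad y(0)=y^{(j)}(\pi)=0.
\end{equation}

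{\bf Inverse Problem 1.} Find all potentials $q$ for which ${\cal L}_0(a,q)$ and ${\cal L}_1(a,q)$ have prescribed spectra $\{\lambda_{n,0}\}$ and $\{\lambda_{n,1}\}.$

\medskip
For $a\ge\pi/2$ this problem is linear, and its solution is unique \cite{BY19}. Uniqueness persists for $a\in[2\pi/5,\pi/2),$ see \cite{BoY}, and \cite{PVV} for Robin conditions. For all $a\ge2\pi/5,$ Buterin, Malyugina and Shieh \cite{BMS} characterized the spectra by their asymptotics together with a restriction on the exponential type of two infinite products.

Much less is known for $a<2\pi/5.$ The zero potential is determined by its spectra \cite{FY12}. On the other hand, Djuri\'c and Buterin constructed straight lines of iso-bispectral potentials, first for $a\in[\pi/3,2\pi/5)$ in \cite{DB1,DB2} and then for $a\in(0,\pi/3)$ in \cite{DB3}. For Dirac operators the state of the theory is similar \cite{BD,WY,DV}. In \cite[Remark~1]{DB1} they asked for a description of the classes of iso-bispectral potentials, and singled out arbitrarily small delays as the case of special importance. The examples in \cite{DB3} vanish outside $(3a/2,3a),$ which makes the main equation of the inverse problem quadratic. For general potentials its degree is about $\pi/a,$ and we know of no published global solvability result for $a<\pi/3.$

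In this paper, we treat the full nonlinear problem for every $a\in(0,\pi/6).$ We prove that the conditions from \cite{BMS} remain sufficient for solvability on an open dense set of data. We also prove that non-uniqueness is typical and extremely strong: for generic spectra, {\it any} prescribed function on $(3a/2,\pi-3a)$ can be approximated by potentials having {\it exactly} these spectra.

As in \cite{DB1,DB3}, we begin with a line $q_0+\alpha p_0$ of iso-bispectral potentials, although our line is constructed differently. A perturbation $h/\alpha$ of a distant point of this line is small, but it changes the spectra by a finite amount which, in the limit $\alpha\to\infty,$ is linear in $h.$ This device is akin to the return method of control theory \cite{Cor}. The main step is to show that the changes obtained in this way fill a dense subspace if $q_0$ has a suitable dense set of small jumps.

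The results are stated in Section~2. Section~3 deals with the main equation, Section~4 with the iso-bispectral lines, and Section~5 with the density assertion just mentioned. The theorems are proved in Section~6.

\bigskip
{\large\bf 2. The main results}
\medskip

Put $\lambda=\rho^2$ and $z_{n,j}=n-j/2.$ We call a pair of complex sequences $\{\lambda_{n,0}\}_{n\ge1},$ $\{\lambda_{n,1}\}_{n\ge1}$ {\it admissible} if the following two conditions hold.

\smallskip
(i) For some $\omega\in{\mathbb C}$ and $j=0,1,$ one has $\lambda_{n,j}=z_{n,j}^2+\dfrac\omega\pi\cos(z_{n,j}a)+\varkappa_{n,j}$ with $\{\varkappa_{n,j}\}\in l_2.$

\smallskip
(ii) The functions $\Delta_0(\rho^2)-\rho^{-1}\sin\rho\pi$ and $\Delta_1(\rho^2)-\cos\rho\pi$ have exponential type at most $\pi-a,$ where
\begin{equation}\label{prod}
\Delta_j(\lambda)=\pi^{1-j}\prod_{n=1}^\infty\frac{\lambda_{n,j}-\lambda}{z_{n,j}^2}.
\end{equation}

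The next lemma is of a standard kind (cf. \cite{BMS}) and is proved in Section~3.

\medskip
{\bf Lemma 1. }{\it The admissible pairs are exactly the pairs of zero sequences of the functions
\begin{equation}\label{rep}
\begin{aligned}
\Delta_0(\lambda)&=\frac{\sin\rho\pi}\rho-\omega\frac{\cos\rho(\pi-a)}{2\rho^2}+\frac1{2\rho^2}\int_a^\pi w(x)\cos\rho(\pi-2x+a)\,dx,\\
\Delta_1(\lambda)&=\cos\rho\pi+\omega\frac{\sin\rho(\pi-a)}{2\rho}-\frac1{2\rho}\int_a^\pi w(x)\sin\rho(\pi-2x+a)\,dx,
\end{aligned}
\end{equation}
where $w\in L_2(a,\pi)$ and $\omega=\int_a^\pi w(x)\,dx.$ The pair and the function $w$ determine each other.}

\medskip
The characteristic functions of the problems ${\cal L}_j(a,q)$ have the form (\ref{rep}) (see Lemma~2), so admissibility is necessary for solvability. We identify an admissible pair with its function $w$ and use the topology of $L_2(a,\pi).$ The function $w$ is real if and only if each of the two sequences is symmetric with respect to the real axis.

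Throughout the paper, the scalar field is fixed and may be either ${\mathbb C}$ or ${\mathbb R}.$ In the second case all $L_2$-spaces, both of potentials and of data, are real. Let ${\rm Iso}(w)$ be the set of all $q\in L_2(a,\pi)$ whose two spectra form the pair $w.$ A set is called {\it residual} if it contains a countable intersection of open dense sets.

\medskip
{\bf Theorem 1. }{\it Let $a\in(0,\pi/6).$ Then Inverse Problem~1 is solvable for all pairs in an open dense subset of the space of admissible pairs.}

\medskip
{\bf Theorem 2. }{\it Let $a\in(0,\pi/6).$ There is a residual set ${\cal G}$ of admissible pairs such that, for each $w\in{\cal G}$:

{\rm(a)} the restrictions of the potentials $q\in{\rm Iso}(w)$ to $(3a/2,\pi-3a)$ are dense in $L_2(3a/2,\pi-3a);$

{\rm(b)} the set ${\rm Iso}(w)$ is countably infinite and has finitely many points in each ball of $L_2(a,\pi),$ and near each of its points the map $q\mapsto w$ is a diffeomorphism.

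Moreover, the potentials whose spectra belong to ${\cal G}$ form a residual subset of $L_2(a,\pi).$}

\medskip
Theorem~1 means that the spectra obey no closed condition beyond (i) and (ii). In particular, for real potentials nothing takes the place of the classical interlacing. By Theorem~2, each solution of a generic inverse problem is locally unique and stable, while the solutions taken together come arbitrarily close to every function on $(3a/2,\pi-3a).$

\medskip
{\bf Remark 1.} The endpoint $3a/2$ cannot be lowered, because $q=w$ on $(a,3a/2)\cup(\pi-a/2,\pi)$ for every potential (Lemma~2). Neither theorem extends to all admissible pairs (Remark~2 in Section~6). Some restriction on the delay in Theorem~2 is also necessary: for $a\ge\pi/3,$ Lemma~2 shows that ${\rm Iso}(w)$ is either empty or an affine subspace. The constant $\pi/6,$ however, comes from our proof, and we leave the range $a\in[\pi/6,\pi/3)$ open.

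\bigskip
{\large\bf 3. Characteristic functions and the main equation}
\medskip

{\it Proof of Lemma 1.} By the theorems of Rouch\'e and Hadamard, the functions (\ref{rep}) have zeros of the form (i) and coincide with the products (\ref{prod}). See the proofs of Theorem~1 and Lemma~3 in \cite{BMS}, which use only the form of these functions. Condition (ii) is evident from (\ref{rep}).

Conversely, take an admissible pair. Let $\Delta_j^0$ be the functions (\ref{rep}) with $w\equiv\omega/(\pi-a),$ and let $\lambda_{n,j}^0$ be their zeros. Fix $j$ and put $\mu_n=\lambda_{n,j}-\lambda_{n,j}^0,$ so that $\{\mu_n\}\in l_2.$ On a line ${\rm Im}\,\rho={\rm const}>0$ far enough from the real axis, the Cauchy inequality gives $\sum|\mu_n|\,|z_{n,j}^2-\rho^2|^{-1}=O(|\rho|^{-1}).$ Hence
$$
\rho\Big(\frac{\Delta_j(\rho^2)}{\Delta_j^0(\rho^2)}-1\Big)=\sum_{n=1}^\infty\frac{\mu_n\rho}{z_{n,j}^2-\rho^2}+O\Big(\frac1{|\rho|}\Big).
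$$
Up to a constant factor, the series is $\int_0^\infty e^{i\rho t}\sum\mu_n\cos(z_{n,j}t)\,dt,$ so it is square-integrable on this line. Therefore so is $\rho^{2-j}(\Delta_j-\Delta_j^0)(\rho^2).$ The latter function has type at most $\pi-a,$ and it is even for $j=0$ and odd for $j=1.$ The Paley--Wiener theorem gives (\ref{rep}) with a unique $w.$ Finally, $\omega=\int_a^\pi w$ because $\Delta_0$ is entire. $\hfill\Box$

\medskip
From now on we normalize the delay to $1.$ Put $\ell=\pi/a-1,$ and write $q(\xi)$ and $w(\xi)$ instead of $a^2q(a\xi+a)$ and $a^2w(a\xi+a).$ Then $q,w\in{\cal H}:=L_2(0,\ell),$ and the equation in (\ref{eq}), with $\lambda$ rescaled, becomes
$$
-y''(x)+q(x-1)y(x-1)=\lambda y(x),\quad 0<x<\ell+1.
$$
The condition $a<\pi/6$ reads $\ell>5,$ and the interval $(3a/2,\pi-3a)$ becomes $(1/2,\ell-3).$ Functions given on an interval are extended by zero to ${\mathbb R}.$

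Let $\chi_g$ be the indicator of $(0,g),$ with $\chi_g=0$ for $g\le0.$ Let $*$ denote convolution in $t,$ and put $(\tau v)(t)=v(t-1/2).$ Define functions $G_\xi$ and $W[q]$ of the variable $t$ by
\begin{equation}\label{G}
G_\xi=\chi_\xi+\int_0^{\xi-1}q(\eta)\,\tau\chi_{\xi-\eta-1}*G_\eta\,d\eta,\qquad W[q]=\int_0^\infty q(\xi)G_\xi\,d\xi.
\end{equation}
Here and below, integrals over $(0,\xi-1)$ are absent for $\xi\le1.$ Iteration gives the finite sum
\begin{equation}\label{chain}
W[q]=\sum_{n\ge1}\int q(\xi_1)\cdots q(\xi_n)\,\tau^{n-1}\chi_{\xi_1}*\chi_{\xi_2-\xi_1-1}*\dots*\chi_{\xi_n-\xi_{n-1}-1}\,d\xi_1\dots d\xi_n.
\end{equation}
The integration is over {\it chains}, that is, over points with $\xi_1>0$ and $\xi_{i+1}>\xi_i+1.$ The kernel attached to a chain is supported in
\begin{equation}\label{supp}
\frac{n-1}2\le t\le\xi_n-\frac{n-1}2.
\end{equation}
For $n\ge2$ it is Lipschitz on ${\mathbb R},$ with a constant depending only on $\ell.$ Put
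$$
F(q)=-\frac{d}{dt}W[q],\quad 0<t<\ell.
$$

{\bf Lemma 2. }{\it Let $a\in(0,\pi).$

{\rm(a)} The characteristic functions have the form {\rm(\ref{rep})} with $w=F(q).$ Thus ${\rm Iso}(w)=F^{-1}(w).$

{\rm(b)} $F:{\cal H}\to{\cal H}$ is a continuous polynomial map. The map $q\mapsto F(q)-q$ takes bounded sets to relatively compact ones, each operator $F'(q)-{\rm id}$ is compact, and $F'(0)={\rm id}.$

{\rm(c)} If $q$ is supported in $[0,b],$ then $F(q)=q$ outside $[1/2,b-1/2].$

{\rm(d)} If $r$ is supported in an interval of length $1,$ then $F(q+r)=F(q)+F'(q)r.$}

\medskip
{\it Proof.} Let $\lambda=-k^2,$ and let $S$ be the solution with $S(0)=0,$ $S'(0)=1.$ Then
$$
S(x)=\frac{\sinh kx}k+\int_0^{x-1}\frac{\sinh k(x-\eta-1)}k\,q(\eta)S(\eta)\,d\eta.
$$
Since $k^{-1}\sinh kg=e^{kg}\int\chi_g(t)e^{-2kt}dt$ for $g\ge0,$ we get $S(\xi)=e^{k\xi}\int G_\xi(t)e^{-2kt}dt.$ Consequently,
$$
(S'+kS)(\ell+1)=e^{k(\ell+1)}+\int_0^\ell W[q](t)e^{k(\ell-2t)}dt=e^{k(\ell+1)}+\int_0^\ell F(q)(t)\frac{e^{k\ell}-e^{k(\ell-2t)}}{2k}\,dt.
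$$
The even and odd parts of this identity in $k$ give (a).

The term $n=1$ of (\ref{chain}) contributes $q$ to $F(q).$ The other terms contribute multilinear integral operators with bounded kernels, which are Hilbert--Schmidt operators applied to $q\otimes\dots\otimes q.$ This proves (b). Assertion (c) follows from (\ref{supp}). Assertion (d) holds because a chain has at most one point in the support of $r.$ $\hfill\Box$

\medskip
Splitting a chain at a marked point $\xi,$ we also obtain a formula for the derivative of $W$ with respect to $q$:
\begin{equation}\label{dW}
W'[q]h=\int_0^\ell h(\xi)\Big(G_\xi+\tau G_\xi*W[q(\xi+1+\cdot)]\Big)d\xi.
\end{equation}

\bigskip
{\large\bf 4. Lines of iso-bispectral potentials}
\medskip

Let $Q,P\in C^\infty({\mathbb R})$ be even functions supported in $[-1,1]$ and $[-1/2,1/2],$ respectively. Put
$$
p=P',\qquad \sigma(s)=\int_{-\infty}^sQ,\qquad K(s)=\int_s^\infty Q=\sigma(-s),
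$$
$$
\Gamma(x,g)=\int_x^\infty\Big(p(\eta)K(\eta+g+1)-Q(\eta)P(\eta+g+1)\Big)d\eta,\qquad\gamma(x)=\Gamma(x,0).
$$
Then
\begin{equation}\label{Gzero}
\Gamma(x,g)=0\quad\text{if}\quad x\le-1,\quad\text{or}\quad g\ge1/2,\quad\text{or}\quad x+g\ge0.
\end{equation}
In the last two cases the integrand vanishes. In the first case we integrate by parts and use $\int P(\eta)Q(\eta+r)\,d\eta=\int Q(\eta)P(\eta+r)\,d\eta,$ which holds for even functions.

We call $(Q,P)$ a {\it block} if, in addition,
\begin{equation}\label{pump}
P'(s)=\sigma\Big(s-\frac12\Big)P\Big(s+\frac12\Big)-K\Big(s+\frac12\Big)P\Big(s-\frac12\Big),\quad s\in{\mathbb R},
\end{equation}
and the following non-degeneracy conditions hold:
\begin{equation}\label{nd}
\begin{gathered}
P(0)\ne0,\qquad P(s)p(s)\ne0\ \text{ for a.e. }|s|<\tfrac12,\\
Q(s)\ne0\ \text{ for a.e. }\tfrac12<|s|<1,\qquad\gamma(x)\ne0\ \text{ for all }x\in(-1,0).
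\end{gathered}
\end{equation}

{\bf Lemma 3. }{\it For any $\delta\in(0,1/4),$ $v\in L_2(1/2+\delta,1)$ and $\varepsilon>0,$ there is a block with $\|Q-v\|_{L_2(1/2+\delta,1)}<\varepsilon.$ If $v$ is real, the block can be taken real.}

\medskip
{\it Proof.} For $y\in[0,1/2],$ write
$$
m(y)=\sigma(y-1),\quad\kappa(y)=m\Big(\frac12-y\Big),\quad A(y)=P\Big(y-\frac12\Big),\quad B(y)=P(y)=A\Big(\frac12-y\Big).
$$
We shall find smooth functions $m,\kappa$ and $(A,B)\not\equiv0$ on $[0,1/4]$ such that
\begin{equation}\label{AB}
A'=mB,\qquad B'=-\kappa A,\qquad A(0)=0,\qquad A(1/4)=B(1/4).
\end{equation}
They are extended to $[0,1/2]$ by the above symmetries. The extended $m$ will be smooth, with all derivatives vanishing at $0.$ Thus it defines $Q$ for $|s|\ge1/2,$ and we continue $Q$ to $|s|<1/2$ as any smooth even function. The resulting $P$ is continuous and satisfies (\ref{pump}), so it is smooth. By the definition of $\Gamma$ and (\ref{Gzero}),
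$$
I_1(y):=\gamma(y-1)=\int_0^ym'B,\qquad I_2(y):=\gamma(-y)=-\int_0^ymB',\qquad I_1=I_2+mB.
$$

{\it The initial choice.} Approximate $v(1-y)$ on $(0,1/2-\delta)$ by a function $v_1\in C_0^\infty(0,1/2),$ and define $m_0$ by $m_0(0)=0,$ $m_0'=v_1+\varepsilon_0e^{-1/y}.$ For all small $\varepsilon_0>0$ outside a countable set, $m_0'$ is still $\varepsilon$-close to $v(1-y)$ and $m_0'\ne0$ a.e. Also, $m_0'>0$ on some interval $(0,y_0)$ with $y_0<\delta.$

Put $m=m_0$ on $[0,1/4]$ and $\kappa_0(y)=m_0(1/2-y).$ Let $(A_0,B_0)$ solve the differential system in (\ref{AB}) with $\kappa=\kappa_0$ and $A_0(1/4)=B_0(1/4)=1.$ Since $A_0\not\equiv0$ on $(0,y_0),$ there are $0<y_1<y_2<y_0$ such that $A_0\ne0$ on $[y_1,y_2].$ We shall change $\kappa_0$ only on $[0,y_2],$ which does not affect the approximation of $v.$

{\it The condition $A(0)=0.$} Take a smooth real function $\vartheta$ equal to $0$ on $[0,y_1]$ and to $1$ near $y_2.$ Take a smooth concave function $\varphi$ on $[0,\infty)$ with $\varphi(r)=\sin r$ for $r\le1$ and $\varphi(r)=1$ for $r\ge2.$ Let $M(y)=\int_0^ym$ and $0<\mu<M(y_1)/2.$ On $(0,y_2]$ put
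$$
A(y)=\varphi\Big(\frac{M(y)}\mu\Big)\exp\int_{y_1}^ym\vartheta\frac{B_0}{A_0},\qquad B=\frac{A'}m,\qquad\kappa=-\frac{B'}A,
$$
where the integrand is taken to be zero on $[0,y_1].$ Near $y_2$ we have $\kappa=\kappa_0,$ and $(A,B)$ is a multiple of $(A_0,B_0)$ that does not depend on $\mu.$ We continue $\kappa,A,B$ to $[y_2,1/4]$ accordingly. On $(0,y_1]$ we have
$$
A=\varphi(M/\mu)>0,\qquad B=\frac{\varphi'(M/\mu)}\mu\ge0,\qquad\kappa=-\frac{m\,\varphi''(M/\mu)}{\mu^2\varphi(M/\mu)}\ge0.
$$
In particular, $\kappa=m/\mu^2$ on $(0,y_*],$ where $M(y_*)=\mu.$ Hence all the functions are smooth up to $y=0,$ and (\ref{AB}) holds.

{\it The condition $\gamma\ne0.$} On $(0,y_1]$ both $I_1$ and $I_2$ are positive. Since $\mu\le y_*m(y_*),$
$$
I_2(y_1)=I_1(y_1)\ge\frac{m(y_*)\cos1}\mu\ge\frac{\cos1}{y_*}\to+\infty,\quad\mu\to0.
$$
On $[y_1,1/2-y_1]$ the functions $m$ and $B$ do not depend on $\mu.$ On $[1/2-y_1,1/2]$ we have $m\ge0,$ $B\ge0$ and $B'\le0,$ so that there ${\rm Re}\,I_2$ does not decrease and ${\rm Re}\,I_1\ge{\rm Re}\,I_2.$ Hence we can fix $\mu$ so small that ${\rm Re}\,I_1>0$ and ${\rm Re}\,I_2>0$ on $(0,1/2].$

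{\it The remaining conditions.} So far, $\kappa'\ne0$ a.e. outside $(y_*,y_2).$ Take a smooth real $\psi$ supported in $[y_*,y_2]$ with $(\psi^2)'\ne0$ a.e. on this interval. Multiply $A$ on $(0,y_2]$ by $\exp(-\beta\int_y^{y_2}\sqrt m\,\psi),$ $\beta\in{\mathbb R},$ and redefine $B=A'/m$ and $\kappa=-B'/A.$ This preserves (\ref{AB}). The ratio $Z=B/A$ increases by $\beta\psi/\sqrt m,$ while $\kappa=-Z'-mZ^2.$ So $\kappa'(y)$ is a polynomial in $\beta$ whose coefficient at $\beta^2$ is $-(\psi^2)'(y).$ By Fubini's theorem, for almost every $\beta$ we have $\kappa'\ne0$ a.e. For small $\beta$ the inequalities ${\rm Re}\,I_i>0$ persist. Indeed, on $(0,y_*]$ the functions $I_i$ are multiplied by a positive constant, and on $[y_*,1/2]$ they change uniformly little.

Now $m'\ne0$ a.e. on $(0,1/2).$ The derivative of a smooth function vanishes a.e. on its zero set, so $m\ne0$ a.e. The functions $A$ and $B$ have no common zeros, and $A'=mB,$ so the same argument gives $A\ne0$ a.e. Hence $B\ne0$ and $A'\ne0$ a.e. Finally, $P(0)=B(0)\ne0$ because $A(0)=0.$ $\hfill\Box$

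\medskip
For a block $(Q,P),$ define
$$
V(x,\cdot)=\frac{d}{d\alpha}W[(Q+\alpha p)(x+\cdot)]\Big|_{\alpha=0},\quad x\in{\mathbb R}.
$$
Only chains of one or two points fit into the support of $Q.$ Therefore (\ref{chain}) gives $V(x,t)=0$ for $t<0$ and
\begin{equation}\label{V1}
V(x,t)=-P(x+t)+\int_0^{(t-1/2)_+}\Gamma\Big(x+t-\frac12-g,g\Big)dg,\quad t>0,
\end{equation}
where $s_+=\max\{s,0\}.$ Thus $V$ has the jump $-P(x)$ at $t=0.$ At $t=1/2$ it is continuous, while $V_t$ has the jump $\gamma(x).$

Next, $P(s)=\int_0^\infty\Gamma(s-1/2-g,g)\,dg.$ Indeed, both sides vanish for $s\le-1/2,$ and their derivatives coincide by (\ref{pump}). Hence
\begin{equation}\label{V2}
V(x,t)=-\int_{(t-1/2)_+}^\infty\Gamma\Big(x+t-\frac12-g,g\Big)dg,\quad t>0.
\end{equation}
From (\ref{Gzero}) and (\ref{V2}) we obtain
\begin{equation}\label{Vsupp}
V(x,t)=0\quad\text{unless}\quad x>-1,\quad0\le t\le1,\quad|x+t|\le1/2,
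\end{equation}
\begin{equation}\label{Vx}
V_x(x,t)=-\sigma(x)P\Big(x+t+\frac12\Big),\quad x<-\frac12,\quad t>\frac12.
\end{equation}

Now let $\ell>5$ and $0<\delta<\min\{1/4,\ell-5\}.$ For $f\in L_2(0,c-2),$ where $c$ is defined below, put
\begin{equation}\label{q0}
c=\ell-1-\delta>4,\quad I=\Big(c-\frac12,c+\frac12\Big),\quad q_0=f+Q(\cdot-c),\quad p_0=p(\cdot-c).
\end{equation}

{\bf Lemma 4. }{\it $F'(q_0)p_0=0.$ Hence all the potentials $q_0+\alpha p_0$ have the same two spectra.}

\medskip
{\it Proof.} Split each chain at its last point in $(0,c-2),$ if it has one. This gives
$$
W'[q_0]p_0=V(-c,\cdot)+\int_0^{c-2}f(\eta)\,\tau G_\eta*V(\eta+1-c,\cdot)\,d\eta,
$$
which vanishes by (\ref{Vsupp}). The second assertion follows from Lemma~2(d). $\hfill\Box$

\bigskip
{\large\bf 5. The completeness lemma}
\medskip

Let $\{e_i\}_{i\ge1}$ enumerate the set $\sqrt2\,{\mathbb Q}\cap(0,c-2).$ We call $f$ {\it rough} if
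$$
f=f_0+\varepsilon\sum_{i=1}^\infty2^{-i}{\bf 1}_{(e_i,c-2)},\qquad f_0\in C_0^\infty(0,c-2),\quad\varepsilon>0.
$$
Rough functions are dense in $L_2(0,c-2).$ They have one-sided limits everywhere. Their jumps in $(-\infty,c-2)$ are dense in $(0,c-2),$ and no two of these jump points differ by a multiple of $1/2.$

\medskip
{\bf Lemma 5. }{\it Let $f$ in {\rm(\ref{q0})} be rough. Then the functions
\begin{equation}\label{range}
F'(q_0)r+F''(q_0)(p_0,h),\qquad r\in L_2(I),\quad h\in{\cal H},
\end{equation}
form a dense subspace of $L_2(1/2,\ell-1/2).$}

\medskip
{\it Proof.} These functions belong to $L_2(1/2,\ell-1/2)$ by Lemma~2(c). Let $\nu\in L_2(1/2,\ell-1/2)$ satisfy $\int\nu v\,dt=0$ for all $v$ of the form (\ref{range}). We must prove that $\nu=0.$ In Steps~1--4 we differentiate this condition and use the jumps of $f$ to derive a sequence of further relations. In Steps~5--7 we solve them, moving outwards from the middle of the interval.

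\medskip
{\it Step 1. Notation.} For $\xi\le c,$ the kernel $G_\xi$ of the potential $q_0$ depends only on $f.$ Put
$$
\Theta(\xi,t)=\int G_\xi(s)\nu(t+s)\,ds.
$$
This function is continuous, vanishes for $\xi\le0,$ and depends only on the restriction of $\nu$ to $(t,t+\xi).$ For $n\ge1$ and $x\in(-1,1/2),$ put
$$
\xi_n(x)=c+x-n,\qquad\theta_n(x,t)=\Theta\Big(\xi_n(x),t+\frac n2\Big),\qquad f_n(x)=f(\xi_{n+1}(x)).
$$
If $\xi=\xi_n(x)>0,$ then (\ref{G}) gives $\partial_t\theta_n=U_n^+-U_n^-,$ where
\begin{equation}\label{U}
\begin{aligned}
U_n^+(x,t)&=\nu\Big(t+\xi+\frac n2\Big)+\int_0^{\xi-1}f(\eta)\,\Theta\Big(\eta,t+\xi-\eta+\frac{n-1}2\Big)d\eta,\\
U_n^-(x,t)&=\nu\Big(t+\frac n2\Big)+\int_0^{\xi-1}f(\eta)\,\Theta\Big(\eta,t+\frac{n+1}2\Big)d\eta.
\end{aligned}
\end{equation}
The integral terms are jointly continuous and are absolutely continuous in each variable. (Absolute continuity is always understood locally.) With the notation $d_1=\partial_x,$ $d_2=\partial_x-\partial_t$ and $d=d_1+d_2,$ we have
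\begin{equation}\label{dU}
d_2U_n^+=d_1U_n^-=f_n\theta_{n+1}.
\end{equation}

We write $u\simeq v$ if $u-v$ coincides a.e. with a continuous function. By (\ref{U}), $\Theta_t(\eta,s)\simeq\nu(s+\eta)-\nu(s).$ Hence, wherever the first term of $U_n^+$ is absolutely continuous, we have for each fixed $t$
\begin{equation}\label{Ut}
\partial_tU_n^+(x,t)\simeq\nu'\Big(t+\xi+\frac n2\Big)+\Omega(\xi)\,\nu\Big(t+\xi+\frac{n-1}2\Big),\qquad\Omega(\xi)=\int_0^{\xi-1}f.
\end{equation}

We shall integrate against functions $Y(x,t)$ that have bounded support in $t$ and are smooth up to the boundary in each of the three strips cut out by the lines $t=0$ and $t=1/2.$ Derivatives of such functions are always taken piecewise, without delta terms. The jump of $Y$ at $t=s$ is denoted by $[Y]_s.$ Put
$$
\Phi_n[Y](x)=\int Y\,\partial_t\theta_n\,dt,\qquad J_n[Y_1,Y_2](x)=\int(Y_2U_n^+-Y_1U_n^-)\,dt.
$$
The function $\Phi_n[Y]$ is continuous. It vanishes where $\xi_n\le0$ and equals $J_n[Y,Y]$ where $\xi_n>0.$

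For $h$ supported in $(c-2,c-1/2),$ formula (\ref{dW}) gives
$$
W''[q_0](p_0,h)=\int h(\xi)\,\tau G_\xi*V(\xi+1-c,\cdot)\,d\xi.
$$
Therefore our assumption on $\nu$ implies
\begin{equation}\label{base}
\Phi_1[V]=0\quad\text{on }(-1,1/2).
\end{equation}

{\it Step 2. Differentiation rules.} We work where $\xi_n>0.$ By (\ref{dU}), the function $J_n[Y_1,Y_2]$ is absolutely continuous, and
\begin{equation}\label{dJ}
J_n[Y_1,Y_2]'=J_n[d_1Y_1,d_2Y_2]-\sum_{s=0,1/2}[Y_2]_s\,U_n^+(x,s)+f_n\int(Y_2-Y_1)\theta_{n+1}\,dt.
\end{equation}
Integration by parts gives
\begin{equation}\label{parts}
-\int Y_t\,\theta_{n+1}\,dt=\Phi_{n+1}[Y]+\sum_{s=0,1/2}[Y]_s\,\theta_{n+1}(x,s).
\end{equation}
Put
$$
\nu_n(x)=\nu\Big(c+x+\frac{1-n}2\Big),\qquad u_n(x)=U_n^+\Big(x,\frac12\Big),\qquad R_n(x)=\partial_tU_n^+\Big(x,\frac12\Big).
$$
The difference $u_n-\nu_n$ is absolutely continuous. We use $R_n$ only where $\nu_n$ is absolutely continuous, and there $u_n'=R_n+f_n\theta_{n+1}(x,1/2).$ We need three consequences of (\ref{dU}), (\ref{dJ}) and (\ref{parts}). In each of them the point values of $\theta_{n+1}$ cancel.

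First, let $Y$ be smooth across $t=0$ and continuous at $t=1/2,$ with $[Y_t]_{1/2}=\gamma_Y.$ Then $\Phi_n[Y]'=J_n[d_1Y,d_2Y]$ and $[d_2Y]_{1/2}=[dY]_{1/2}=-\gamma_Y.$ Hence
\begin{equation}\label{r1}
\Phi_n[Y]''=J_n[d_1^2Y,d_2^2Y]+\gamma_Yu_n+f_n\Phi_{n+1}[Y].
\end{equation}
If, moreover, $\Phi_{n+1}[Y]=0$ and $\nu_n$ is absolutely continuous, then the identity $d_2^2-d_1^2=-\partial_td$ gives
\begin{equation}\label{r2}
\Phi_n[Y]'''\simeq\gamma_YR_n+f_n\Phi_{n+1}[dY].
\end{equation}
For $x<-1/2$ these formulae apply to $Y=V,$ with $\gamma_V=\gamma.$

Secondly, let $|x|<1/2.$ Then $[V]_0=-P,$ $[d_2V]_0=0$ and $[d_2V]_{1/2}=-\gamma.$ Hence
\begin{equation}\label{r3}
\Phi_n[V]'=J_n[d_1V,d_2V]+P(x)U_n^+(x,0),
\end{equation}
and, wherever $U_n^+(x,0)$ is absolutely continuous,
\begin{equation}\label{r4}
\Phi_n[V]''\simeq P(x)\,\partial_tU_n^+(x,0)+\gamma u_n+f_n\Phi_{n+1}[V].
\end{equation}

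Thirdly, let $Y$ be smooth across $t=0$ with $[Y]_{1/2}=j(x).$ Suppose that $\Phi_n[Y]=\Phi_{n+1}[Y]=0$ and that $\nu_n$ is absolutely continuous. The equality $\Phi_n[Y]'=0$ means $J_n[d_1Y,d_2Y]=ju_n.$ Thus $\Phi_n[dY]=ju_n+J_n[d_2Y,d_1Y],$ and differentiation gives
\begin{equation}\label{r5}
\Phi_n[dY]'=\Phi_n[d_1d_2Y]+jR_n.
\end{equation}

{\it Step 3. Propagation of {\rm(\ref{base})}.} Let $X_n=\{x\in(-1,-1/2):\xi_n(x)>0\}.$ The roughness of $f$ enters only through the following fact.

\smallskip
$(*)$ {\it If $g_1,g_2,g_3$ are continuous on an open set $O\subset X_{n+1}$ and
$$
g_1(x)f_n(x)+g_2(x)f_n(x+1/2)+g_3(x)f_{n+1}(x)\simeq0\quad\text{on }O,
$$
then $g_1=g_2=0$ on $O.$}

\smallskip
Indeed, the three translates of $f$ have no common jump points, and the jump points of each of the first two are dense in $O.$

We claim that, for $x\in X_n,$
\begin{equation}\label{all}
\Phi_n[V](x)=\Phi_n[V]\Big(x+\frac12\Big)=0\quad(n\ge1),\qquad\Phi_n[dV](x)=0\quad(n\ge2).
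\end{equation}
Along the way we shall see that $\nu_n$ is absolutely continuous on $X_n.$ For $n=1,$ (\ref{all}) is contained in (\ref{base}). Suppose that it holds up to some $n,$ and let
$$
O=\{x\in X_{n+1}:P(x+1/2)P(x+1)\ne0\}.
$$
This set is open and dense in $X_{n+1}.$

Formula (\ref{r3}) at the point $x+1/2$ shows that $\nu_n$ is absolutely continuous on $O.$ Then (\ref{r1}) and $(*)$ give $\Phi_{n+1}[V]=0$ on $O.$ Hence $\Phi_{n+1}[V]=0$ on $X_{n+1},$ and therefore on all of $(-1,-1/2).$ Since $\gamma\ne0,$ it now follows from (\ref{r1}) that $\nu_n$ is absolutely continuous on all of $X_n.$ The same formula with $n+1$ in place of $n$ gives
\begin{equation}\label{nun}
\nu_{n+1}\simeq-\gamma^{-1}f_{n+1}\Phi_{n+2}[V]\quad\text{on }X_{n+1}.
\end{equation}

Further, $u_n(x+1/2)\simeq\nu_{n-1}(x)\simeq0$ on $O.$ For $n\ge2$ this is known from the previous stage of the induction. For $n=1$ it follows from (\ref{base}) and (\ref{r3}) at the point $x+1.$ Now apply (\ref{r2}) at $x$ and (\ref{r4}) at $x+1/2,$ and use (\ref{Ut}). On $O$ we obtain
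$$
\nu_n'+\Omega(\xi_n)\nu_{n+1}+f_n(x)\frac{\Phi_{n+1}[dV](x)}{\gamma(x)}\simeq0,
$$
$$
\nu_n'+\Omega\Big(\xi_n+\frac12\Big)\nu_{n+1}+f_n\Big(x+\frac12\Big)\frac{\Phi_{n+1}[V](x+1/2)}{P(x+1/2)}\simeq0.
$$
Subtract these relations, substitute (\ref{nun}), and apply $(*).$ This gives the two remaining equalities in (\ref{all}) for $n+1$ on $O,$ and by continuity on $X_{n+1}.$ The induction is complete. Returning to (\ref{r2}) with $Y=V,$ we also find that
\begin{equation}\label{Rcont}
R_n\simeq0\quad\text{on }X_{n+1},\quad n\ge1.
\end{equation}

{\it Step 4. Two further relations.} For $x\in(-1,-1/2)$ put
$$
b(x)=P(x+1),\qquad H(x,t)=V\Big(x+1,t-\frac12\Big)=-P\Big(x+t+\frac12\Big){\bf 1}_{\{t>1/2\}}.
$$
Then $\gamma'=Qb$ and $\Phi_n[H](x)=\Phi_{n+1}[V](x+1).$ By (\ref{V1}) and (\ref{Vx}),
$$
d_1d_2V=Q(x)H,\qquad d_2H=0,\qquad[H]_{1/2}=-b,\qquad[dV]_{1/2}=-\gamma.
$$
Formula (\ref{r5}) for $Y=V$ reads $\Phi_n[dV]'=Q\,\Phi_n[H].$ By (\ref{nd}) and (\ref{all}), it follows that
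\begin{equation}\label{B}
\Phi_n[H]=0\quad\text{on }X_n,\quad n\ge2.
\end{equation}

The function $Y=b\,dV-\gamma H$ is continuous at $t=1/2,$ and $\Phi_n[Y]=0$ for $n\ge2.$ Hence (\ref{r2}), (\ref{Rcont}) and $(*)$ give $\Phi_n[dY]=0$ on $X_n$ for $n\ge3.$ Fix such an $n$ and put $\Psi_1=\Phi_n[d^2V],$ $\Psi_2=\Phi_n[dH].$ We have
$$
dY=b\,d^2V-\gamma\,dH+2b'\,dV-2\gamma'H,\qquad d_1d_2\,dV=Q\,dH+2Q'H.
$$
Therefore the equality $\Phi_n[dY]=0,$ and formula (\ref{r5}) applied to $dV$ and to $H,$ give
$$
b\Psi_1=\gamma\Psi_2,\qquad\Psi_1'=Q\Psi_2-\gamma R_n,\qquad\Psi_2'=-bR_n.
$$
Differentiate the first equality and substitute the other two together with $\gamma'=Qb.$ All terms but one cancel, and we are left with $b'\Psi_1=0.$ By (\ref{nd}), we get successively $\Psi_1=0,$ $\Psi_2=0$ and
\begin{equation}\label{R}
R_n=0\quad\text{a.e. on }X_n,\quad n\ge3.
\end{equation}

{\it Step 5. The middle of the interval.} Consider the nested intervals
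$$
D_n=\Big(\frac n2,\,c-\frac{n-1}2\Big),\quad n\ge1.
$$
Let $N$ be the largest integer with $D_N\ne\emptyset,$ that is, with $N<c+1/2.$ Then $N\ge4.$ We shall prove by descending induction that $\nu$ is constant on $D_n$ for $n=N,\dots,1.$ Relations (\ref{all}), (\ref{B}) and (\ref{R}) are unaffected by adding a constant to $\nu$ on the whole line, and in Steps~5 and~6 we do this freely.

Suppose that $\nu=0$ on $D_{n+1},$ which is no restriction for $n=N.$ Put
$$
\nu^-(t)=\nu\Big(\frac n2+t\Big),\qquad\nu^+(z)=\nu\Big(c-\frac n2+z\Big).
$$
For $0\le t\le1/2-x,$ the integrals in (\ref{U}) involve only values of $\nu$ on $D_{n+1}.$ The same is true of the integral term in $R_{n-1}(x-1)=\partial_tU_n^+(x,0).$ Thus, by (\ref{Vsupp}), wherever $\xi_n(x)>0,$
\begin{equation}\label{free}
\Phi_n[V](x)=\int V(x,t)\big(\nu^+(x+t)-\nu^-(t)\big)dt,
\end{equation}
and, if also $x>0$ and $n\ge2,$ then $R_{n-1}(x-1)=(\nu^+)'(x).$

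Let $n\ge4$ and $x_0=(n-c)_+.$ By (\ref{R}), $\nu^+$ equals a constant $C_n$ on $(x_0,1/2).$ By (\ref{B}), $\Phi_n[V]=0$ on the same interval, that is,
$$
\int_0^{1/2-x}P(x+t)\big(C_n-\nu^-(t)\big)dt=0,\quad x_0<x<\frac12.
$$
We use Titchmarsh's theorem \cite{T}: if $u,v\in L_1(0,T),$ $u*v=0$ on $(0,T),$ and $0$ belongs to the support of $u,$ then $v=0$ on $(0,T).$ It gives $\nu^-=C_n$ on $(0,1/2-x_0).$

For $n=N,$ the two intervals on which $\nu=C_n$ cover $D_N$ up to a point, since $c-N\le1/2.$ For $4\le n<N$ we have $c-n>1/2,$ so $x_0=0,$ and (\ref{all}) gives $\Phi_n[V](x)=0$ for small $x<0.$ By (\ref{free}), this means
$$
0=C_n\Big(\int_{1/2}^{1/2+|x|}V(x,t)\,dt-\int_0^{|x|}V(x,t)\,dt\Big)=C_n|x|\big(P(0)+o(1)\big),\quad x\to0^-.
$$
Hence $C_n=0,$ and $\nu=0$ on $D_n.$

\medskip
{\it Step 6. The cases $n=3,2,1.$} Again let $\nu=0$ on $D_{n+1}.$ Since $c>n+1,$ relation (\ref{all}) gives $\Phi_n[V]=0$ on $(-1,0).$ Moreover, $\nu^+=0$ on $(-1/2,0)$ and $\nu^-=0$ on $(1/2,1).$ By (\ref{Vsupp}) and (\ref{free}),
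$$
\int_0^{1/2}V(x,z-x)\nu^+(z)\,dz+\int_0^{1/2}P(x+t)\nu^-(t)\,dt=0,\quad-1<x<0.
$$
Differentiating in $x$ with the help of (\ref{V1}), we obtain
\begin{equation}\label{vol}
\int_0^{1/2}p(x+t)\nu^-(t)\,dt=\int_{(x+1/2)_+}^{1/2}k(x,z)\nu^+(z)\,dz,
\end{equation}
where, for $z\ge0,$
$$
k(x,z)=\Gamma\Big(x,z-x-\frac12\Big)=\int_0^{1/2}p(x+t)K\Big(t+z+\frac12\Big)dt.
$$
For $x\in(-1,-1/2),$ equation (\ref{vol}) and Titchmarsh's theorem yield
\begin{equation}\label{hank}
\nu^-(t)=\int_0^{1/2}K\Big(t+z+\frac12\Big)\nu^+(z)\,dz,\quad0<t<\frac12.
\end{equation}
Substituting this into (\ref{vol}) for $x\in(-1/2,0),$ we arrive at the Volterra equation
$$
\int_0^{x+1/2}k(x,z)\nu^+(z)\,dz=0.
$$
Its kernel is smooth, and $k(x,x+1/2)=\gamma(x)\ne0$ on $[-1/2,0).$ Differentiation turns it into a homogeneous Volterra equation of the second kind, so $\nu^+=0$ on $(0,1/2).$ By (\ref{hank}), also $\nu^-=0$ there. Thus $\nu=0$ on $D_n.$

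We have proved that the original function $\nu$ equals a constant $C$ on $D_1=(1/2,c).$

\medskip
{\it Step 7. The right end.} We now use the first term in (\ref{range}). By (\ref{dW}),
\begin{equation}\label{last}
\nu(\xi)=\int\nu(t)\frac{d}{dt}\Big(G_\xi-\chi_\xi+\tau G_\xi*W[q_0(\xi+1+\cdot)]\Big)dt\quad\text{for a.e. }\xi\in I.
\end{equation}
The Lipschitz function $G_\xi-\chi_\xi$ is supported in $[1/2,c],$ where $\nu$ is constant, so it contributes nothing. For $\xi>c$ we have $W[q_0(\xi+1+\cdot)]=0.$ Hence $\nu=0$ on $(c,c+1/2).$ As $\xi\to c^-,$ the function $W[q_0(\xi+1+\cdot)]$ tends to zero uniformly, while the variation of $G_\xi$ stays bounded. So the right-hand side of (\ref{last}) tends to zero, and $C=0.$

Finally, take $h$ supported in $(c+1,\ell).$ By (\ref{dW}), $W''[q_0](p_0,h)=\int h(\xi)\dot G_\xi\,d\xi,$ where $\dot G_\xi$ is the derivative of $G_\xi$ in the direction $p_0.$ By (\ref{supp}), chains of three or more points ending at $\xi$ contribute only on $[0,\xi-1],$ where $\nu=0.$ Two-point chains contribute $\int p_0(\eta)\,\tau\chi_\eta*\chi_g\,d\eta$ with $g=\xi-\eta-1<1,$ and
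$$
-\frac{d}{dt}\,\tau\chi_\eta*\chi_g=\chi_g\Big(t-\eta-\frac12\Big)-\chi_g\Big(t-\frac12\Big).
$$
The last term is again supported where $\nu=0.$ Therefore
$$
\int_{-\infty}^{\xi-1}p_0(\eta)\,d\eta\int_{\eta+1/2}^{\xi-1/2}\nu(t)\,dt=0,\quad c+1<\xi<\ell.
$$
Differentiation gives $P(\xi-1-c)\,\nu(\xi-1/2)=0.$ By (\ref{nd}), $\nu=0$ on $(c+1/2,\ell-1/2).$ Thus $\nu=0.$ $\hfill\Box$

\bigskip
{\large\bf 6. Proof of Theorems 1 and 2}
\medskip

We first show that the spectra and the inner part of the potential can be approximately prescribed at the same time.

\medskip
{\bf Lemma 6. }{\it Let $\ell>5.$ Then the pairs $\big(F(q),\,q|_{(1/2,\ell-3)}\big),$ $q\in{\cal H},$ are dense in ${\cal H}\times L_2(1/2,\ell-3).$}

\medskip
{\it Proof.} Let $w\in{\cal H},$ $v\in L_2(1/2,\ell-3)$ and $\varepsilon>0.$ Choose $\delta$ in (\ref{q0}) so small that
$$
\|w\|_{L_2(\ell-\delta,\ell)}<\varepsilon,\qquad\|v\|_{L_2(c-2,\ell-3)}<\varepsilon.
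$$
By Lemma~3, there is a block for which $Q(\cdot-c)$ is $\varepsilon$-close to $w$ in $L_2(\ell-1/2,\ell-\delta).$ Choose a rough $f$ that is $\varepsilon$-close to $w$ in $L_2(0,1/2)$ and to $v$ in $L_2(1/2,c-2).$ By Lemma~2(c), $F(q_0)$ is $3\varepsilon$-close to $w$ outside $(1/2,\ell-1/2).$ By Lemma~5, there are $r\in L_2(I)$ and $h\in{\cal H}$ with
$$
\|F(q_0)+F'(q_0)r+F''(q_0)(p_0,h)-w\|<4\varepsilon.
$$
Put
$$
q_\alpha=q_0+\frac h\alpha+r+\alpha p_0,\quad\alpha>0.
$$
Since $r+\alpha p_0$ is supported in the closure of $I,$ Lemmas~2(d) and~4 give
$$
F(q_\alpha)=F\Big(q_0+\frac h\alpha\Big)+F'\Big(q_0+\frac h\alpha\Big)r+\alpha\Big(F'\Big(q_0+\frac h\alpha\Big)-F'(q_0)\Big)p_0.
$$
As $\alpha\to\infty,$ this tends in ${\cal H}$ to $F(q_0)+F'(q_0)r+F''(q_0)(p_0,h).$ On $(1/2,\ell-3)$ we have $q_\alpha=f+h/\alpha.$ Hence, for large $\alpha,$
$$
\|F(q_\alpha)-w\|<4\varepsilon,\qquad\|q_\alpha-v\|_{L_2(1/2,\ell-3)}<2\varepsilon,
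$$
which proves the lemma. $\hfill\Box$

\medskip
{\it Proof of Theorems 1 and 2.} Let ${\cal U}$ be the open set of all $q\in{\cal H}$ for which $F'(q)$ is invertible. For a fixed $q,$ the operators $F'(zq)-{\rm id}$ are compact, depend polynomially on $z\in{\mathbb C},$ and vanish at $z=0.$ By the analytic Fredholm theorem, $F'(zq)$ is invertible for all $z$ outside a discrete set, in particular for real $z$ arbitrarily close to $1.$ Thus ${\cal U}$ is dense. By the inverse function theorem, $F$ is a local diffeomorphism on ${\cal U}.$

Let $\{{\cal B}_i\}_{i\ge1}$ be a countable base of nonempty open sets in $L_2(1/2,\ell-3),$ and put
$$
{\cal O}_i=F\big(\{q\in{\cal U}:\ q|_{(1/2,\ell-3)}\in{\cal B}_i\}\big).
$$
Each ${\cal O}_i$ is open. It is dense in ${\cal H}$ by Lemma~6, the density of ${\cal U}$ and the continuity of $F.$ Since ${\cal O}_1$ lies in the range of $F,$ Theorem~1 is proved.

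By Smale's theorem \cite{S}, the regular values of a smooth Fredholm map between separable Banach spaces form a residual set. Our map has index zero, so $w$ is a regular value exactly when $F^{-1}(w)\subset{\cal U}.$ Let ${\cal G}$ be the set of regular values that belong to every ${\cal O}_i.$ It is residual.

Let $w\in{\cal G}.$ Then each ${\cal B}_i$ contains the restriction of an element of ${\rm Iso}(w).$ This proves (a) and shows that ${\rm Iso}(w)$ is infinite. Since ${\rm Iso}(w)\subset{\cal U},$ all its points are isolated. On ${\rm Iso}(w)$ we have $q=w-(F(q)-q),$ so by Lemma~2(b) its intersection with any closed ball is compact, and hence finite. This proves (b).

Finally, $F$ is an open map on the open dense set ${\cal U}.$ Hence the preimage of any open dense set is open and dense, and $F^{-1}({\cal G})$ is residual. $\hfill\Box$

\medskip
{\bf Remark 2.} Exceptional data exist for every $a<\pi/6.$ We return to the original variables. The set ${\rm Iso}(0)$ is a single point \cite{FY12}, and for the data in \cite{DB3} the set ${\rm Iso}(w)$ contains a line. The construction of \cite{DB1,DB3} also yields admissible pairs with no solution. Namely, take a real $h\in L_2(5a/2,3a)$ for which the Hermitian operator
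$$
M_hu(x)=\int_{3a/2}^{7a/2-x}u(t)\,dt\int_{x+t-a/2}^{3a}h(s)\,ds,\quad\frac{3a}2<x<2a,
$$
has a real eigenfunction $e$ with the eigenvalue $1.$ Let $w=e$ on $(3a/2,2a),$ $w=h$ on $(5a/2,3a),$ and $w=0$ elsewhere. Suppose that $q\in{\rm Iso}(w).$ By Lemma~2(c), the supports of $q$ and $w$ have the same right endpoint, $q=h$ on $(5a/2,3a),$ and $q=0$ on $(a,3a/2).$ Then the equation $F(q)=w$ on $(3a/2,2a)$ takes the form $q-M_hq=e$ (see the proof of Lemma~3 in \cite{DB3}). This is impossible, since the left-hand side is orthogonal to $e.$ Thus, in contrast to the case $a\ge2\pi/5,$ the exceptional set in Theorem~1 cannot be removed.

\end{document}
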